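\documentclass[centertags,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{Ran}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\num}{\operatorname{Num}}
\newcommand{\cnum}{\overline{\operatorname{Num}}}
\newcommand{\dom}{\operatorname{D}}

\begin{document}

\title[Non-round points of the numerical range: a short proof]{On non-round boundary points of the numerical range of an unbounded operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hansmann's theorem that the spectrum of an unbounded operator $A$ contains the non-round boundary points of its numerical range. The proof consists of one application of the Cauchy-Schwarz inequality and the computation of one limit. It does not need the original hypothesis $\dom(A)\subset\dom(A^*)$, it covers all points of infinite upper curvature, and it bounds the curvature by the norm of the resolvent, with the best possible constant.
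\end{abstract}

\maketitle

\section{Introduction}

\emph{How sharply can the boundary of the numerical range bend at a point of the resolvent set?} Here the numerical range of an operator $A$ in a complex Hilbert space $(\hil,\langle\cdot,\cdot\rangle)$ is the set
\[
\num(A)=\{\langle Af,f\rangle : f\in\dom(A),\ \|f\|=1\},
\]
which is convex by the Toeplitz-Hausdorff theorem. Our scalar products are linear in the first argument.

For bounded operators, the work of Donoghue \cite{Don} and Hildebrandt \cite{Hil} rules out a corner at such a point. H\"ubner \cite{Hub} ruled out infinite curvature (a \emph{non-round} point), and Salinas and Velasco \cite{SV} showed that the curvature cannot be infinite even from one side. The step to unbounded operators was taken by Hansmann. His main result \cite[Theorem 2]{Han1} reads as follows: if $A$ is closed and densely defined and $\dom(A)\subset\dom(A^*)$, then every point of unilateral infinite curvature of $\partial\num(A)$ belongs to $\sigma(A)$. The proof rests on a proposition which in turn requires five lemmas. Hansmann asked whether infinite \emph{upper} curvature would suffice and whether the condition on the domains is needed \cite[Questions 1 and 2]{Han1}.

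Soon afterwards he found a short proof for bounded operators, which also covers infinite upper curvature \cite{Han2}. It uses Banach limits and theorems of Berberian and Orland \cite{Ber,BO} to pass to an operator with closed numerical range, to which Donoghue's argument applies. However, this construction requires boundedness, and its conclusion, that the point is an approximate eigenvalue, can fail for unbounded operators (see Example \ref{ex:ap}). In the unbounded case we know of no earlier proof other than the one in \cite{Han1}.

The purpose of this note is to prove the unbounded theorem in a few lines, without an auxiliary space and without the adjoint. We keep Hansmann's test vectors, but use them to write down an explicit curve in the closure of the numerical range which touches the boundary at the given point. This also settles the two questions above.

Section 2 fixes the terminology concerning curvature. Section 3 contains the main theorem and some of its consequences. The theorem is proved in Section 4, which relies on Section 2 only.

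\section{Preliminaries about the curvature of convex sets}

We use the conventions of \cite{Han1}. Let $\lambda$ be a boundary point of a closed convex set $\Omega\subset\mc$ with non-empty interior. The smallest closed sector with vertex $\lambda$ containing $\Omega$ has an opening angle in $(0,\pi]$, and $\lambda$ is a \emph{corner point} if this angle is less than $\pi$. After a translation and a rotation, $\lambda=0$ and the sector is bisected by the positive imaginary axis. We call this the \emph{standard position}; note that then $\Im(z)\geq0$ for all $z\in\Omega$. In this position the \emph{upper curvature} of $\partial\Omega$ at $\lambda$ is
\[
\gamma_u(\lambda)=\limsup_{\substack{\xi+i\eta\to0,\ \xi\neq0\\ \xi+i\eta\in\partial\Omega}}\frac{\eta}{\xi^2}\in[0,\infty].
\]
If the quotient $\eta/\xi^2$ tends to infinity along at least one of the two boundary branches $\xi>0$ and $\xi<0$, then $\lambda$ is a point of \emph{unilateral infinite curvature}. Such points, which include the corner points, satisfy $\gamma_u(\lambda)=\infty$.

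The only geometric fact we need is that a curve in $\Omega$ which is tangent to the boundary bends at least as much as the boundary does.

\begin{lemma}\label{lem:curve}
Let $\Omega$ be in standard position and let $z:(-t_0,t_0)\to\Omega$ be continuous, with
\[
\Re z(t)=2t+o(t),\qquad \Im z(t)=ct^2+o(t^2)\qquad(t\to0).
\]
Then $\gamma_u(0)\leq c/4$.
\end{lemma}

\begin{proof}
The set $\Omega$ has interior points on both sides of the imaginary axis, and hence an interior point $ih$ with $h>0$. Let $\xi+i\eta\in\partial\Omega$ be close to $0$, with $\xi\neq0$. Then $\xi+ih$ is an interior point lying above $\xi+i\eta$, so by convexity no point of $\Omega$ lies vertically below $\xi+i\eta$. By the intermediate value theorem, $\xi=\Re z(t)$ for some $t$ with $|t|\leq|\xi|$. Therefore $\eta\leq\Im z(t)=(c/4+o(1))\xi^2$.
\end{proof}

\section{Main results}

As in \cite{Han1}, throughout $A$ is a closed and densely defined operator in $\hil$ whose numerical range has an interior point and is not the whole plane. We write $\cnum(A)$ for the closure of $\num(A)$. Being convex, these two sets have the same boundary.

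\begin{thm}\label{thm:main}
If $\lambda\in\partial\num(A)$ and $\lambda\notin\sigma(A)$, then
\begin{equation}\label{eq:bound}
\gamma_u(\lambda)\leq\tfrac14\,\|(A-\lambda)^{-1}\|.
\end{equation}
In particular, $\sigma(A)$ contains every point of $\partial\num(A)$ of infinite upper curvature, and so every point of unilateral infinite curvature.
\end{thm}

The last statement is \cite[Theorem 2]{Han1}, without the hypothesis $\dom(A)\subset\dom(A^*)$. We postpone the proof to Section 4. The rest of this section consists of complements, none of which is used there.

\begin{ex}
The constant $1/4$ cannot be lowered. For $c>0$ consider
\[
A=\begin{pmatrix}0&1\\1&ic\end{pmatrix},\qquad A^{-1}=\begin{pmatrix}-ic&1\\1&0\end{pmatrix}.
\]
A unit vector $f=(x,y)\in\mc^2$ gives $\langle Af,f\rangle=2\Re(x\overline y)+ic|y|^2$, so $\num(A)$ is the elliptical disk $\xi^2\leq4(\eta/c)(1-\eta/c)$. Thus $\gamma_u(0)=c/4$, while $\|A^{-1}\|\leq c+1$. Now let $c\to\infty$.
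\end{ex}

The approximate point spectrum $\sigma_{ap}(A)$ consists of those $\lambda$ for which $(A-\lambda)u_n\to0$ for some sequence of unit vectors $u_n\in\dom(A)$. Just as in \cite[Corollary 1]{Han1}, we obtain the following consequence.

\begin{cor}\label{cor:ap}
Let $\sigma(A)\subset\cnum(A)$. Then every $\lambda\in\partial\num(A)$ with $\gamma_u(\lambda)=\infty$ belongs to $\sigma_{ap}(A)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} we have $\lambda\in\sigma(A)$, and by assumption $\lambda$ is a limit of points of the resolvent set. It remains to use the standard inclusion $\partial\sigma(A)\subset\sigma_{ap}(A)$.
\end{proof}

\begin{ex}\label{ex:ap}
Here the assumption on the spectrum cannot be dropped, even if $\dom(A)\subset\dom(A^*)$. Let $Tf=-f''-f$ in $L^2(0,\pi)$, with domain $H_0^2(0,\pi)$. This operator is closed and symmetric, and $\cnum(T)=[0,\infty)$, because $H_0^2$ is dense in $H_0^1$ and the lowest Dirichlet eigenvalue of $-d^2/dx^2$ is $1$. It is injective, since $f(0)=f'(0)=0$ for $f\in\dom(T)$. As $\dom(T)$ with the graph norm is compactly embedded in $L^2$, it follows that $0\notin\sigma_{ap}(T)$. For $A=T\oplus iT$ the set $\cnum(A)$ is therefore a quadrant with corner $0$, but $0\notin\sigma_{ap}(A)$.
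\end{ex}

Next we turn to the essential spectrum $\sigma_{ess}(A)$, the set of $\lambda$ for which $A-\lambda$ is not Fredholm.

\begin{thm}\label{thm:ess}
Let $\sigma(A)\subset\cnum(A)$. If $\lambda\in\partial\num(A)$ satisfies $\gamma_u(\lambda)=\infty$ and is not a corner point, then $A-\lambda$ does not have closed range, and so $\lambda\in\sigma_{ess}(A)$.
\end{thm}

For bounded operators, results of this kind are due to Farid \cite{Far}, Spitkovsky \cite{Spi} and Salinas and Velasco \cite{SV}, and in the case of upper curvature to Hansmann \cite{Han2}. The unbounded version \cite[Theorem 3]{Han1} assumes unilateral infinite curvature and $\dom(A)\subset\dom(A^*)$. Like \cite{Han1}, we follow Spitkovsky's idea of splitting off the kernel.

\begin{proof}
We may assume that $\lambda=0$ and that $\cnum(A)$ is in standard position. Suppose that $M=\ran(A)$ is closed. Since $-i\notin\sigma(A)$, any $g\in M^\perp$ can be written as $g=(A+i)x$, and then
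\[
0=\Re\langle Ax,g\rangle=\|Ax\|^2+\Im\langle Ax,x\rangle\geq\|Ax\|^2 .
\]
Hence $Ax=0$ and $g=ix$, which shows that $M^\perp\subset\ker(A)$. Consequently $A=0\oplus B$ on $M^\perp\oplus M$, where $B$ is a closed, densely defined and surjective operator in $M$. It is also injective: if $k=Bf$ and $Bk=0$, then
\[
\langle B(f+\mu k),f+\mu k\rangle=\langle Bf,f\rangle+\overline\mu\,\|k\|^2
\]
has non-negative imaginary part for all $\mu\in\mc$, so $k=0$. Thus $0\notin\sigma(B)$. Moreover,
\begin{equation}\label{eq:cone}
\num(B)\subset\num(A)\subset\{rw: 0\leq r\leq1,\ w\in\num(B)\}.
\end{equation}

If $0$ were in $\cnum(B)$, then \eqref{eq:cone} and convexity would give $\cnum(B)=\cnum(A)$, contradicting Theorem \ref{thm:main} for $B$. So $\delta=\operatorname{dist}(0,\num(B))>0$. By \eqref{eq:cone} and convexity again, $\delta z/|z|\in\cnum(A)$ for all non-zero $z\in\num(A)$. Since $0$ is not a corner point, the directions $z/|z|$ come arbitrarily close to both $1$ and $-1$. Hence $[-\delta,\delta]\subset\cnum(A)$ and $\gamma_u(0)=0$, a contradiction.
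\end{proof}

\begin{rem}
Every $m$-sectorial operator satisfies $\sigma(A)\subset\cnum(A)$, see \cite[Section V.3]{Kato}. So, under our standing assumptions, the results of this section apply to every Schr\"odinger operator $-\Delta+V$ defined by a densely defined, closed and sectorial form. They do not need condition (A2) of \cite{Han1} on $\Im(V)$, which serves there to ensure the inclusion of the domains.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Replacing $A$ by $e^{i\theta}(A-\lambda)$ changes neither side of \eqref{eq:bound}, so we may assume that $\lambda=0$ and that $\cnum(A)$ is in standard position. Choose unit vectors $u_n\in\dom(A)$ with $\langle Au_n,u_n\rangle\to0$ and put $f_n=A^{-1}u_n\in\dom(A)$. Since $\|f_n\|\leq\|A^{-1}\|$, we can pass to a subsequence along which
\[
\langle u_n,f_n\rangle\to a\in\mc,\qquad\|f_n\|^2\to b\in\mr .
\]

The sesquilinear form $s(f,g)=\frac1{2i}\big(\langle Af,g\rangle-\langle f,Ag\rangle\big)$ on $\dom(A)$ is non-negative, because $s(f,f)=\Im\langle Af,f\rangle$. As $Af_n=u_n$, the Cauchy-Schwarz inequality for $s$ gives
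\begin{equation}\label{eq:cs}
|\langle Au_n,f_n\rangle-1|^2=4|s(u_n,f_n)|^2\leq4\,\Im\langle Au_n,u_n\rangle\,\Im\langle u_n,f_n\rangle\to0 .
\end{equation}

Now fix a real $t$ with $|t|<1/\|A^{-1}\|$, so that $\|u_n+tf_n\|\geq1-|t|\|A^{-1}\|>0$. Then $\num(A)$ contains the points
\[
\frac{\langle A(u_n+tf_n),u_n+tf_n\rangle}{\|u_n+tf_n\|^2}
=\frac{\langle Au_n,u_n\rangle+t\big(1+\langle Au_n,f_n\rangle\big)+t^2\langle u_n,f_n\rangle}{1+2t\Re\langle u_n,f_n\rangle+t^2\|f_n\|^2}.
\]
Letting $n\to\infty$ and using \eqref{eq:cs}, we find that
\begin{equation}\label{eq:curve}
z(t):=\frac{2t+at^2}{1+2t\Re(a)+bt^2}\in\cnum(A).
\end{equation}
The denominator is real, so $\Re z(t)=2t+O(t^2)$ and $\Im z(t)=\Im(a)\,t^2+O(t^3)$. Lemma \ref{lem:curve} now yields $\gamma_u(0)\leq\frac14\Im(a)\leq\frac14\|A^{-1}\|$. \qed

\begin{rem}
Let us separate what is borrowed from what is new. Perturbing the vectors $u_n$ is the method of \cite{Hub,SV,Han1}, and the choice $f_n=A^{-1}u_n$ is taken from \cite{Han1}. The sign of $\Im\langle Af,f\rangle$ is used to control mixed terms in \cite{SV} and in \cite[Lemma 6]{Han1}. The curve \eqref{eq:curve} plays the role of Donoghue's ellipse \cite{Don}, and taking the limit before looking at the geometry is in the spirit of \cite{Han2}.

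The simplification comes from two changes to the argument of \cite{Han1}. First, the mixed term $\langle Au_n,f_n\rangle$ is bounded there by means of $\|A^*f_n\|$, whereas \eqref{eq:cs} determines its limit directly. This removes the adjoint. Second, the size of the perturbation is tied there to $|\langle Au_n,u_n\rangle|^{1/2}$, whereas here $t$ stays fixed as $n\to\infty$. This removes the special choice of $(u_n)$, the choices of signs and phases, and the error estimates.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} S. K. Berberian, \emph{Approximate proper vectors}, Proc. Amer. Math. Soc. \textbf{13} (1962), 111--114.

\bibitem{BO} S. K. Berberian and G. H. Orland, \emph{On the closure of the numerical range of an operator}, Proc. Amer. Math. Soc. \textbf{18} (1967), 499--503.

\bibitem{Don} W. F. Donoghue, Jr., \emph{On the numerical range of a bounded operator}, Michigan Math. J. \textbf{4} (1957), 261--263.

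\bibitem{Far} F. O. Farid, \emph{On a conjecture of H\"ubner}, Proc. Indian Acad. Sci. Math. Sci. \textbf{109} (1999), 373--378.

\bibitem{Han1} M. Hansmann, \emph{On non-round points of the boundary of the numerical range and an application to non-selfadjoint Schr\"odinger operators}, J. Spectr. Theory \textbf{5} (2015), 731--750. Statements are numbered as in arXiv:1404.3960.

\bibitem{Han2} M. Hansmann, \emph{An observation concerning boundary points of the numerical range}, Oper. Matrices \textbf{9} (2015), 545--548; arXiv:1409.4558.

\bibitem{Hil} S. Hildebrandt, \emph{\"Uber den numerischen Wertebereich eines Operators}, Math. Ann. \textbf{163} (1966), 230--247.

\bibitem{Hub} M. H\"ubner, \emph{Spectrum where the boundary of the numerical range is not round}, Rocky Mountain J. Math. \textbf{25} (1995), 1351--1355.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Classics in Mathematics, Springer, Berlin, 1995.

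\bibitem{SV} N. Salinas and M. V. Velasco, \emph{Normal essential eigenvalues in the boundary of the numerical range}, Proc. Amer. Math. Soc. \textbf{129} (2001), 505--513.

\bibitem{Spi} I. M. Spitkovsky, \emph{On the non-round points of the boundary of the numerical range}, Linear and Multilinear Algebra \textbf{47} (2000), 29--33.

\end{thebibliography}

\end{document}
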